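# Large deviations of clustering in random networks with fixed heavy-tailed degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the leading order of the cumulant generating function of the average clustering coefficient for uniformly random simple graphs with a prescribed degree sequence. The result holds for every limiting degree distribution with finite mean and infinite variance. For scale-free sequences with exponent $2<\gamma<3$, it gives a large deviation principle with speed of order $N^{3-\gamma}\ln N$ and an explicit rate function. The rate is asymmetric: a small relative excess $\delta$ costs order $\delta^2$, whereas a deficit costs only order $\delta^{(\gamma-1)/(\gamma-2)}\ln(1/\delta)$. The same law holds in the canonical ensemble with fixed hidden variables and the natural cut-off.

---

A null model should tell us how unlikely an observation is, and this requires knowing its tails as well as its typical behavior. For networks the usual choice is the configuration model (CM). By this we mean the uniform distribution on simple graphs with given degrees.

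When the degree variance is infinite, the ban on multiple edges strongly constrains the hubs. Colomer-de-Simon and Boguñá [1] therefore studied clustering in a canonical version of the CM, with independent edges and hidden variables. For $P(k)\sim k^{-\gamma}$ with $2<\gamma<3$ and the natural cut-off, they found that the mean clustering coefficient scales as $N^{2-\gamma}\ln N$. They also observed large fluctuations near $\gamma=2$, and suggested that a single degree sequence can produce very different levels of clustering at any size.

The scaling of the mean was later extended to other connection rules [2]. Typical values of the clustering $c(k)$ of nodes of degree $k$ were found for the erased CM [3]. Closest to our work, Gao, van der Hofstad, Southwell and Stegehuis [4] found the typical triangle count, and $c(k)$ for $k\to\infty$, in the uniform ensemble itself. Fluctuations with randomly drawn degrees or weights are studied in [5–7]. Upper tails of triangle and other subgraph counts are known for independent edges and random weights, where atypical hubs drive them [8]. At fixed degrees, there are large deviation principles for sparse neighborhood statistics at speed $N$ and for dense graphs [9], and approximations for triangle-biased ensembles [10]. None of these works gives the tails of the average clustering coefficient at a fixed infinite-variance degree sequence. In this paper we determine both tails, with their constants.

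Let $a_{ij}$ be the adjacency matrix, $k_i$ the degrees, $L=\sum_i k_i$ and $k_c=\max_i k_i$. Let $N_{\ge k}$ count the nodes of degree at least $k$. For $k_v\ge2$ put

$$
w_v=\frac{2}{k_v(k_v-1)},\qquad c_v=w_v\sum_{i<j}a_{vi}a_{vj}a_{ij}\in[0,1].
$$

The average clustering coefficient is $C=S/N_{\ge2}$, where $S=\sum_{v:k_v\ge2}c_v$. The ensemble is as follows.

1. For each $N$, a graphical degree sequence is given. The fraction of nodes of degree $k$ tends to $P(k)$, a probability distribution with $\langle k^2\rangle=\infty$. Moreover, $L/N\to\langle k\rangle<\infty$.
2. The graph $G$ is uniform among the simple graphs with these degrees.

The answer involves the quantities

$$
x_{ij}=\frac{k_ik_j}{L},\qquad W=\sum_{i<j}\frac{x_{ij}^2}{1+x_{ij}},\qquad \bar C=\frac{2W}{L},
$$

and the functions

$$
f(x,s)=\ln\frac{1+xe^{sx}}{1+x},\qquad 
\phi(\theta)=\frac1{\langle k\rangle}\sum_{k\ge2}P(k)\,k(k-1)\left(e^{2\theta/[k(k-1)]}-1\right).
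$$

The function $\phi$ is smooth, increasing and strictly convex on $\mathbb R$.

**Theorem 1.** *In this ensemble $W\to\infty$, and for every real $\theta$,*

$$
\ln\mathbb E\,e^{\theta S}=\sum_{i<j}f\big(x_{ij},\phi(\theta)\big)+o(W).\tag{1}
$$

*Moreover, $\mathbb E\,|C/\bar C-1|\to0$.*

Equation (1) says that pairs of hubs act independently. A pair is linked with odds $x_{ij}$. If it is linked, it closes a Poisson number of triangles with low-degree nodes of each degree.

We derive (1) with edge switchings [11], which were used for edge probabilities in [4,12]. Here we apply them under an exponential tilt, and use the result to turn the tilt on one pair of hubs at a time. Below, $K$ denotes constants independent of $N$.

*Preliminaries.* Condition 1 makes the degrees uniformly integrable. Thus $k_c=o(N)$, and any set of $o(N)$ nodes has total degree $o(L)$. Splitting the sums at a large fixed degree also gives, for any $\epsilon_N\to0$,

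$$
\sum_y\frac{k_y}{L}\min(1,\epsilon_Nk_y)\to0,\qquad 
\sum_{y,z}\frac{k_yk_z}{L^2}\min(1,Kx_{yz})\to0.\tag{2}
$$

Put $\sigma=\sum_i k_i^2/L\ge1$. For fixed $M$, the pairs containing a node of degree at most $M$ have $x_{ij}=o(1)$. Keeping only these pairs,

$$
\liminf_{N\to\infty} \frac{2W}{\sigma}\ge\frac1{\langle k\rangle}\sum_{k\le M}k^2P(k).
$$

Hence $W/\sigma\to\infty$.

Call a node a *hub* if its degree exceeds $k_H=\sqrt{W/\sigma}$. Since $k_H\to\infty$, the set $H$ of hubs has total degree $L_H=o(L)$. For a set $\Pi$ of pairs, let $W(\Pi)$ be its contribution to $W$. The set $\Pi_0$ of pairs not contained in $H$ satisfies

$$
W(\Pi_0)\le\sum_{i\notin H}\sum_jx_{ij}^2\le k_H\sigma=o(W).\tag{3}
$$

We will also use

$$
0\le\partial_sf(x,s)=\frac{x^2e^{sx}}{1+xe^{sx}}\le e^{\sqrt{\max(s,0)}}\,\frac{x^2}{1+x}.\tag{4}
$$

This holds because $(1+x)e^{sx}/(1+xe^{sx})$ is at most $1$ for $s\le0$, and at most $\min(e^{sx},1+1/x)$ for $s>0$.

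A *switching* replaces two edges $uv,yz$ by $uy,vz$. It preserves all degrees.

*Step 1: a rough exponential bound.* For a set $U$ of nodes of degree at least two and a set $\Pi$ of pairs, define

$$
S(U,\Pi)=\sum_{v\in U}w_v\sum_{ij\in\Pi}a_{vi}a_{vj}a_{ij}.
$$

We claim that for each $\lambda>0$ and all large $N$,

$$
\ln\mathbb E\,e^{\lambda S(U,\Pi)}\le K_\lambda\frac{|U|}{L}\,W(\Pi),\tag{5}
$$

where $K_\lambda$ depends only on $\lambda$.

Let $\Gamma$ be a set of at most $L/8$ pairs, and let $uv\notin\Gamma$. Take a graph containing $\Gamma$ and $uv$. It has at least $L-L/4-o(L)\ge L/2$ oriented edges $yz\notin\Gamma$ whose ends are neither equal nor adjacent to $u$ or $v$. Each gives a switching that removes $uv$ and keeps $\Gamma$. Any graph arises from at most $k_uk_v$ such switchings, so $\mathbb P(a_{uv}=1\mid\Gamma\subset G)\le2x_{uv}$. Iterating,

$$
\mathbb P(\Gamma\subset G)\le\prod_{e\in\Gamma}p_e,\qquad p_e=\min(1,2x_e).\tag{6}
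$$

Split $U$ into 24 parts of size at most $L/24$, which is possible because $|U|\le L/2$. Choose one part at random, and keep each of its nodes with probability $1/2$ to form a set $U'$. Let $\Pi'$ consist of the pairs in $\Pi$ disjoint from $U'$. Each term of $S(U,\Pi)$ survives in $S(U',\Pi')$ with probability at least $1/192$. By Jensen's inequality, it suffices to bound $\mathbb Ee^{192\lambda S(U',\Pi')}$ for each fixed $U'$.

Put $\rho=e^{192\lambda}-1$. For $c\in[0,1]$ we have $e^{192\lambda c}\le1+\rho c$, so

$$
e^{192\lambda S(U',\Pi')}\le\prod_{v\in U'}\Big(1+\rho w_v\sum_{ij\in\Pi'}a_{vi}a_{vj}a_{ij}\Big).
$$

A term in the expansion assigns to each $e\in\Pi'$ a set $J_e\subset U'$, and these sets are disjoint. The term involves at most $3|U'|\le L/8$ edges. Its edges that touch $U'$ are all distinct. By (6) and the inequality $4w_vx_{vi}x_{vj}\le16x_{ij}/L$, its expectation is at most

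$$
\prod_{e:J_e\ne\emptyset}p_e\,(16\rho x_e/L)^{|J_e|}.
$$

Dropping disjointness increases the sum and makes it factorize:

$$
\mathbb Ee^{192\lambda S(U',\Pi')}\le\prod_{e\in\Pi}\left[1+p_e\left(e^{\beta x_e}-1\right)\right],\qquad \beta=\frac{16\rho|U|}{L}\le8\rho .
$$

The logarithm of a factor is at most $\beta x_e$ if $x_e\ge1$, and at most $2\beta e^{8\rho}x_e^2$ otherwise. This proves (5).

*Step 2: edge probabilities under a tilt.* Fix $D$ and $t_0$. Let $V=\{v:2\le k_v\le D\}$, which is disjoint from $H$ for large $N$. Give each pair of hubs a coupling $t_{ij}\in[-t_0,t_0]$, and set

$$
Y_{ij}=\sum_{v\in V}w_va_{vi}a_{vj},\qquad X_t=\sum_{\{i,j\}\subset H}t_{ij}a_{ij}Y_{ij}.
$$

With the weights $w_v$ held fixed, $X_t$ is defined on all simple graphs. Let $\mathbb P_t$ be the CM reweighted by $e^{X_t}$. Let $\phi_D$ be the sum defining $\phi$, restricted to $k\le D$. We show that, uniformly in the couplings and in the hubs $i,j$,

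$$
\frac{\mathbb P_t(a_{ij}=1)}{\mathbb P_t(a_{ij}=0)}=(1+o(1))\,x_{ij}\qquad\text{if }t_{ij}=0,\tag{7}
$$

$$
\mathbb E_t[Y_{ij}\mid a_{ij}=1]=x_{ij}\big(\phi_D'(t_{ij})+o(1)\big).\tag{8}
$$

Let $\Omega$ be a nonempty event that prescribes the presence or absence of at most $3k_c$ pairs, which we call *fixed*. Let $uv$ be a pair that is not fixed. Let $Q$ consist of $u$, $v$ and the ends of all fixed pairs. Write $H'=H\cup\{u,v\}$ and $\Omega_0=\Omega\cap\{a_{uv}=0\}$.

Take $G\in\Omega$ containing $uv$. Switch $uv$ with an oriented edge $yz$ whose ends lie outside $Q\cup H$ and have no neighbor in $H'$. Only $o(N)$ nodes are excluded, so there are $(1-o(1))L$ choices for every $G$. The result $G'$ lies in $\Omega_0$, which is therefore nonempty. The edges $yz$, $uy$ and $vz$ belong to no triangle with two hubs. Hence $X_t(G)=X_t(G'+uv)$.

To count reverse moves, call a neighbor $y$ of $u$ *plain* if $y\notin Q\cup H$ and $u$ is its only neighbor in $H'$. Define plain neighbors of $v$ in the same way. The reverse moves from $G'$ correspond exactly to the nonadjacent pairs $(y,z)$ of plain neighbors of $u$ and $v$. Let $B\le k_uk_v$ be their number. Counting weighted switchings in both directions gives

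$$
\frac{\mathbb P_t(a_{uv}=1\mid\Omega)}{\mathbb P_t(a_{uv}=0\mid\Omega)}=\frac{1+o(1)}{L}\,\mathbb E_t\big[e^{h}B\mid\Omega_0\big],\qquad h=X_t(G'+uv)-X_t(G').\tag{9}
$$

There are three cases for $h$:

- If $u,v\in H$, then $h=t_{uv}Y_{uv}$.
- If $u\in H$ and $v\in V$, then $h=w_v\sum_{l\in H\setminus\{u\}}t_{ul}a_{ul}a_{vl}$, so $|h|\le2t_0$. The same holds with $u$ and $v$ exchanged.
- Otherwise $h=0$.

Unless both ends are hubs, (9) immediately gives

$$
\mathbb P_t(a_{uv}=1\mid\Omega)\le Kx_{uv}.\tag{10}
$$

From now on, let $\Omega$ fix only a bounded number of pairs. Then (10) also holds for two hubs. This is trivial if $x_{uv}>1$. If $x_{uv}\le1$, use

$$
e^h\le e^{t_0|Q|}\prod_{z\in V\setminus Q}\left(1+e^{t_0}a_{uz}a_{vz}\right).
$$

Expand the product. Terms with more than $k_c$ nodes vanish, and the others are bounded by repeated use of the case of (10) already proved. Since $\sum_{z\in V}x_{uz}x_{vz}\le Dx_{uv}$, we get $\mathbb E_t[e^h\mid\Omega_0]\le Ke^{Kx_{uv}}\le K$. Equation (9) then gives (10).

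Let $k_u'$ be $k_u$ minus the number of edges at $u$ prescribed by $\Omega$, and likewise for $v$. Clearly $B\le k_u'k_v'$. We bound the possible losses in expectation, given $\Omega_0$, by repeated use of (10) and by (2).

- The neighbors of $u$ that lie in $Q\cup H$ and are joined to $u$ by nonfixed pairs number at most $K\sum_{y\in Q\cup H}x_{uy}=o(k_u)$.
- The other neighbors of $u$ that are not plain number at most $K\sum_yx_{uy}\min\big(1,Kk_y(L_H+2k_c)/L\big)=o(k_u)$.
- The adjacent pairs of plain neighbors of $u$ and $v$ number at most $K\sum_{y,z}x_{uy}x_{vz}\min(1,Kx_{yz})=o(k_uk_v)$.

The first two bounds also hold for $v$. Therefore

$$
\mathbb E_t\big[k_u'k_v'-B\mid\Omega_0\big]=o(k_uk_v).\tag{11}
$$

Taking $uv=ij$ with no fixed pairs and $t_{ij}=0$, Eqs. (9) and (11) prove (7).

For (8), take $v\in V$ and apply (9) twice. First fix $a_{ij}=1$ and consider the pair $iv$. Then fix $a_{ij}=a_{iv}=1$ and consider the pair $jv$. In both cases, (10) shows that $v$ has a hub neighbor other than a prescribed one with probability at most $KDL_H/L=o(1)$. Outside this event, $h=0$ in the first case and $h=w_vt_{ij}$ in the second.

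In both cases $h$ is bounded, and the odds are $O(Dk_c/L)=o(1)$. Also $k_i-1\sim k_i$ and $k_j-1\sim k_j$. Equation (11) thus gives

$$
\mathbb P_t(a_{iv}=a_{jv}=1\mid a_{ij}=1)=(1+o(1))\,\frac{k_ik_v}{L}\cdot\frac{k_j(k_v-1)}{L}\,e^{w_vt_{ij}}.
$$

Multiplying by $w_v$ and summing over $V$ yields $(1+o(1))\,x_{ij}\,(2/L)\sum_{v\in V}e^{w_vt_{ij}}$. This is (8).

*Step 3: turning on the couplings.* Change the couplings from $0$ to $\theta$, one pair at a time. Let $t$ denote the couplings just before the turn of the pair $ij$. That turn multiplies $\mathbb Ee^{X_t}$ by

$$
\mathbb P_t(a_{ij}=0)+\mathbb P_t(a_{ij}=1)\,\mathbb E_t\big[e^{\theta Y_{ij}}\mid a_{ij}=1\big].
$$

The derivative of $\ln\mathbb E_t[e^{sY_{ij}}\mid a_{ij}=1]$ with respect to $s$ is the left side of (8) with $t_{ij}=s$. Write $x=x_{ij}$. By (7) and (8), the logarithm of the multiplier is

$$
\ln\frac{1+x'e^{s'x}}{1+x'}=\int_0^{s'}\frac{x\,x'e^{sx}}{1+x'e^{sx}}\,ds,\qquad x'=(1+o(1))x,\quad s'=\phi_D(\theta)+o(1).
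$$

Replacing $x'$ by $x$ changes the integrand by a factor $1+o(1)$. By (4), the integral therefore equals $f(x,\phi_D(\theta))+o\big(x^2/(1+x)\big)$, uniformly in $x$.

Put $S^*=\sum_{\{i,j\}\subset H}a_{ij}Y_{ij}$ and $F(s)=\sum_{i<j}f(x_{ij},s)$. Summing over the turns and using (3) and (4),

$$
\ln\mathbb Ee^{\theta S^*}=F(\phi_D(\theta))+o(W).\tag{12}
$$

The remainder $R=S-S^*\ge0$ is the sum of $S(V,\Pi_0)$ and the contribution of the nodes of degree above $D$. By (3), (5) and the Cauchy–Schwarz inequality,

$$
\lim_{D\to\infty}\limsup_{N\to\infty}\,W^{-1}\ln\mathbb Ee^{\lambda R}=0\qquad\text{for every }\lambda>0.\tag{13}
$$

For conjugate exponents $p,q>1$, Hölder's inequality gives

$$
p\ln\mathbb Ee^{\theta S^*/p}-\frac pq\ln\mathbb Ee^{q|\theta|R}\;\le\;\ln\mathbb Ee^{\theta S}\;\le\;\frac1p\ln\mathbb Ee^{p\theta S^*}+\frac1q\ln\mathbb Ee^{q|\theta|R}.
$$

By (4), $F/W$ is bounded and Lipschitz on bounded intervals, uniformly in $N$. Divide by $W$ and let $N\to\infty$, then $D\to\infty$, then $p\to1$. This proves (1).

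At zero coupling, (7) and (8) give $\mathbb ES^*=(\phi_D'(0)+o(1))W$. Since $\mathbb ER\le\ln\mathbb Ee^R$, Eq. (13) then gives $\mathbb ES\sim\phi'(0)W$.

For $\theta>0$, Eqs. (1) and (4) give $\ln\mathbb Ee^{\theta S}\le\big(\phi(\theta)e^{\sqrt{\phi(\theta)}}+o(1)\big)W$. For any $b>\phi'(0)$ and small enough $\theta>0$, it follows that

$$
\mathbb E(S/W-b)_+\le(\theta W)^{-1}\,\mathbb Ee^{\theta(S-bW)}\to0.
$$

Together with the mean, this shows that $S/W\to\phi'(0)$ in $L^1$. Finally, $2N_{\ge2}/L\to\phi'(0)$, so

$$
C/\bar C=(1+o(1))\,\frac{S}{\phi'(0)W}\tag{14}
$$

with a deterministic $o(1)$. This completes the proof of Theorem 1. ∎

We now specialize to power laws. Let $2<\gamma<3$, $\alpha=\gamma-1$ and $1/2<\omega\le1/\alpha$. Call the sequence *scale-free* if, in addition to condition 1,

$$
k_c\le N^{\omega+o(1)},\qquad N_{\ge k}\le KNk^{-\alpha}\ \text{ for all }k>0,\qquad N_{\ge k}\sim ANk^{-\alpha}.\tag{15}
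$$

Here $A>0$, and the last relation must hold uniformly on $N^\epsilon\le k\le N^{\omega-\epsilon}$ for every $\epsilon>0$. The natural cut-off is $\omega=1/\alpha$. Define

$$
\Psi(s)=\frac{\sin\pi\gamma}{\pi}\int_0^\infty x^{-\gamma}\ln\frac{1+xe^{sx}}{1+x}\,dx,\qquad 
I(r)=\sup_{\theta\in\mathbb R}\big[\theta\phi'(0)\,r-\Psi(\phi(\theta))\big].
$$

**Theorem 2.** *For a scale-free sequence,*

$$
\bar C=\frac{2W}{L}\sim\frac{\pi(\gamma-1)^2A^2(2\omega-1)}{\langle k\rangle^{\gamma}\sin\pi\gamma}\,N^{2-\gamma}\ln N,\tag{16}
$$

*and $C/\bar C$ satisfies a large deviation principle with speed $W$ and rate $I$. In particular,*

$$
\mathbb P(C\ge r\bar C)=e^{-W[I(r)+o(1)]}\quad(r>1),\qquad 
\mathbb P(C\le r\bar C)=e^{-W[I(r)+o(1)]}\quad(0<r<1).\tag{17}
$$

*On $(0,\infty)$ the rate is finite and strictly convex, and it vanishes only at $r=1$. As $\delta\downarrow0$,*

$$
I(1+\delta)\sim\frac{\delta^2}{2\left[3-\gamma+\phi''(0)/\phi'(0)^2\right]},\tag{18}
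$$

$$
I(1-\delta)\sim\frac1{\gamma-1}\left[\frac{\pi(\gamma-2)}{\sin\pi\gamma}\right]^{\frac1{\gamma-2}}\delta^{\frac{\gamma-1}{\gamma-2}}\ln\frac1\delta.\tag{19}
$$

*Proof.* Let $\mathcal N(x)$ count the pairs with $x_{ij}\ge x$. Then

$$
2\mathcal N(x)=\sum_{i:k_i>0}N_{\ge xL/k_i}-N_{\ge\sqrt{xL}}.
$$

By (15) and summation by parts, the sum of $k_i^\alpha$ over $N^a\le k_i<N^b$ is at most $KN[1+(b-a)\ln N]$. If $0<a<b<\omega$, this sum is asymptotic to $\alpha A(b-a)N\ln N$.

Fix $x$. For large $N$, the nodes with $k_i<N^{1-\omega-\epsilon}$ contribute nothing. For $N^{1-\omega+2\epsilon}\le k_i\le N^{\omega-\epsilon}$, the asymptotic relation in (15) applies to $N_{\ge xL/k_i}$. The remaining nodes give a relative contribution $O(\epsilon)$, and the subtracted term is $O(N^{1-\alpha/2})$, which is negligible. Hence

$$
\mathcal N(x)\sim m_Nx^{-\alpha},\qquad m_N=\tfrac12\alpha A^2(2\omega-1)N^2L^{-\alpha}\ln N.
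$$

The upper bounds alone give $\mathcal N(x)\le Km_Nx^{-\alpha}$ for all $x>0$.

Suppose that $g(0)=0$ and $|g'(x)|\le K\min(x,1)$. Since $1<\alpha<2$, dominated convergence gives

$$
\frac1{m_N}\sum_{i<j}g(x_{ij})=\int_0^\infty g'(x)\frac{\mathcal N(x)}{m_N}\,dx\;\to\;\alpha\int_0^\infty g(x)\,x^{-\gamma}\,dx.
$$

Both $x^2/(1+x)$ and $f(x,s)$ meet these conditions. The first choice gives $W\sim\alpha m_N\pi/\sin\pi\gamma$, which is (16). The second gives $F(s)/W\to\Psi(s)$. By Theorem 1,

$$
W^{-1}\ln\mathbb Ee^{\theta S}\to\Lambda(\theta):=\Psi(\phi(\theta)).
$$

By (4), $\Psi$ is continuously differentiable. It is increasing and convex, with $\Psi'(0)=1$. So $\Lambda'=\phi'\,\Psi'(\phi)$ is continuous and increases strictly from $0$ to $\infty$.

The Gärtner–Ellis theorem [13] states that a limit $\Lambda$ that is finite and differentiable on $\mathbb R$ yields a large deviation principle for $S/W$. The rate is the Legendre transform of $\Lambda$. With (14), this proves (17) and the stated properties of $I$. The rate is parametrized by

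$$
r=\Lambda'(\theta)/\phi'(0),\qquad I'(r)=\phi'(0)\,\theta.\tag{20}
$$

For $s\ge0$ we have $\partial_s^2f\le x^2\min(1,1/x)$. Dominated convergence gives

$$
\Psi''(0^+)=\frac{\sin\pi\gamma}{\pi}\int_0^\infty\frac{x^{3-\gamma}}{(1+x)^2}\,dx=3-\gamma.
$$

Thus $\Lambda''(0^+)=\phi''(0)+(3-\gamma)\phi'(0)^2$, and (20) gives (18).

On the other side, for small $s>0$,

$$
1-\Psi'(-s)=\frac{\sin\pi\gamma}{\pi}\int_0^\infty x^{1-\gamma}\,b_s(x)\,dx,\qquad 
b_s(x)=\frac{x(1-e^{-sx})}{(1+x)(1+xe^{-sx})}.
$$

Note that $0\le b_s(x)\le\min(1,sx,se^{sx})$. Put $x_*=s^{-1}\ln(1/s)$. The range $x\le1/s$ contributes $O(s)$. The range $1/s\le x\le x_*/2$ contributes $O(s^{\gamma-3/2})$. Both contributions are $o(x_*^{2-\gamma})$.

For $x=\xi x_*$ with $\xi>1/2$, we have $xe^{-sx}=\xi s^{\xi-1}\ln(1/s)$. So $b_s\to0$ for $\xi<1$ and $b_s\to1$ for $\xi>1$. By dominated convergence,

$$
1-\Psi'(-s)\sim\eta\left[\frac{s}{\ln(1/s)}\right]^{\gamma-2},\qquad \eta=\frac{\sin\pi\gamma}{\pi(\gamma-2)}.
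$$

Now let $\theta\uparrow0$, and put $s=-\phi(\theta)\sim\phi'(0)|\theta|$. Since $\phi'(\theta)/\phi'(0)=1+O(s)$, Eq. (20) gives $\delta=1-r\sim\eta[s/\ln(1/s)]^{\gamma-2}$. Inverting,

$$
\frac{d}{d\delta}I(1-\delta)\sim s\sim\frac{\ln(1/\delta)}{\gamma-2}\left(\frac\delta\eta\right)^{1/(\gamma-2)}.
$$

Integration gives (19). ∎

The constant in (16) agrees with the canonical mean of [1] and with the plateau of $c(k)$ in [4]. Equations (17)–(19) describe the probability of departing from that value.

The asymmetry has a simple interpretation. A link between two large hubs is almost certain to be present and closes of order $x_{ij}$ triangles. Yet removing it costs only about $\ln x_{ij}$ in log-probability. Deleting all links with $x_{ij}>x_*$ lowers $C$ by a fraction of order $x_*^{2-\gamma}$, at a cost of order $Wx_*^{1-\gamma}\ln x_*$. This is the scaling in (19). No such shortcut raises $C$, because these links are already there. For $\gamma=2.1$, the exponent of $\delta$ is $2$ above the typical value and $11$ below it.

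It remains to connect these results with the ensemble of [1]. We measure the hidden variables $\kappa_i$ in units of degree and keep them fixed. Pairs are linked independently with odds $\kappa_i\kappa_j/L_0$, where $L_0\sim\sum_l\kappa_l$.

**Corollary.** *Suppose that the empirical law of the $\kappa_i$ converges to a law with infinite variance, and that the $\kappa_i$ obey (15) with $\omega=1/\alpha$. Let $P$ be the corresponding mixed Poisson distribution. Then Theorem 2 holds in the canonical ensemble, with $\bar C$ given by the right side of (16) and $W=\langle k\rangle N\bar C/2$.*

*Proof.* All graphs with the same degrees have the same probability, so conditioning on the degrees gives the CM. Theorem 2 holds along every admissible sequence. It therefore holds uniformly over any family of sequences that meets its hypotheses uniformly. Since $1/\alpha>2-\alpha$, it suffices to verify these hypotheses outside an event of probability $\exp(-N^{1/\alpha-o(1)})$.

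We use the following Bernstein-type inequality [14]. Let $Z$ be a function of independent edges whose probabilities sum to $\mu$, and suppose that each edge changes $Z$ by at most $2$. Then

$$
\mathbb P(|Z-\mathbb EZ|\ge b)\le2\exp\left[-\frac{b^2}{8\mu+4b/3}\right].
$$

The expected fraction of nodes of degree $k$ tends to $P(k)$ [15]. By the inequality, all these fractions lie within $1/\ln N$ of their means, except with probability $\exp(-N^{1-o(1)})$.

Next, put $g_m=m(N/m)^{1/\alpha}$. For $\omega=1/\alpha$, conditions (15) are equivalent to two statements about the sum $\Sigma_m$ of the $m$ largest values:

- $\Sigma_m\le Kg_m$ for all $m$.
- $\Sigma_m\sim\frac{\alpha}{\alpha-1}A^{1/\alpha}g_m$ uniformly for $N^\epsilon\le m\le N^{1-\epsilon}$, for every $\epsilon>0$.

One direction follows by summation. For the other, bound the $m$th largest value by difference quotients of the concave sequence $\Sigma_m$.

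By uniform integrability, $\mathbb Ek_i=(1+o(1))\kappa_i$ uniformly in $i$. So the expected degrees satisfy both statements.

Apply the inequality to the total degree of each set of $m$ nodes, for which $\mu\le Kg_m$. There are at most $e^{m\ln(eN/m)}\le e^{\alpha g_m}$ such sets, and $g_m\ge N^{1/\alpha}$. A union bound shows that, outside an event of the required probability, all deviations from the mean are at most $K'g_m$ for a large constant $K'$. For $m\le N/\ln^6N$ we have $m\ln(eN/m)=o(g_m/\ln^2N)$, so the deviations are even at most $g_m/\ln N$.

Both statements therefore pass to the actual degrees. The first gives uniform integrability, and hence $L/N\to\langle k\rangle$. ∎

These results answer the question raised in [1] about a single degree sequence. For every fixed $2<\gamma<3$, a scale-free sequence determines the clustering coefficient to leading order. A fixed relative deviation has probability $\exp[-\Theta(N^{3-\gamma}\ln N)]$, whether the degrees are imposed exactly or through fixed hidden variables at the natural cut-off. Relative fluctuations of order one can persist as $N\to\infty$ only if the sequence itself is redrawn. However, the lower rate is very flat near $\gamma=2$, so a Gaussian score can greatly overstate the significance of a clustering deficit. Our estimates are not uniform as $\gamma\to2$, and they do not cover the Gaussian window or values of $C$ of order one.
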